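\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
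\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Schur--Weyl duality for the dDAHA of type $BC_n$]
{Schur--Weyl duality for the degenerate double affine Hecke algebra of type $BC_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Cherednik's degenerate double affine Hecke algebra (dDAHA) $\HH$ of type $BC_n$ depends on four parameters $t,k_1,k_2,k_3$, taken up to a common scalar \cite{Ch}. It contains the degenerate affine Hecke algebra (dAHA) $\mathcal H$ of Drinfeld and Lusztig.

Let $G=GL_N$ and $K=GL_p\times GL_q$, where $N=p+q$. Extending the type $A$ constructions of \cite{AS} and \cite{CEE}, Etingof, Freund and Ma \cite{EFM} defined a functor $F=F^\lambda_{n,p,\mu}$ from $\lambda$-twisted $\cD$-modules on $G/K$ to representations of $\HH$ with
\begin{equation}\label{par}
t=\frac{2n}{N}+(\lambda+\mu)(q-p),\quad k_1=1,\quad k_2=p-q-\lambda N,\quad k_3=(\lambda-\mu)N .
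\end{equation}
Their theorem does not say which representations are obtained. Also, for given $n,p,q$ it reaches only a surface in the three-dimensional space of parameters.

This construction was quantized in \cite{JM}, carried over to quivers in \cite{Mo}, and given a skein-theoretic form in \cite{CJR}. Its dAHA version was evaluated on principal series in \cite{Ma}, on irreducible spherical representations in \cite{CT}, and on finite dimensional modules in \cite{Zh}. As far as we know, the image of $F$ has not been determined.

More is known in type $A$. In the rational case, the functor of \cite{CEE} was related to representations with minimal support in \cite{EGL}. For generic quantum parameter, it is shown in \cite{GJV} that the DAHA maps onto the $n$-point $GL_N$-skein algebra of the torus when $N$ divides $n$, and isomorphically when $n=N$. A HOMFLYPT version was conjectured in \cite{MS} and proved for generic parameters in \cite{BCMN}. These are the closest analogs of our results.

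In this paper we determine the image of $F$ for every $t\ne0$, and we extend $F$ so that it produces all representations of $\HH$ whenever $tk_1\neq0$. The action of $\HH$ on $F(M)$ comes from a homomorphism $\Phi$ from $\HH$ to a matrix-valued quantum Hamiltonian reduction $\cA$ of the algebra of twisted differential operators on $G/K$. We prove the following.

\begin{enumerate}
\item If $t\ne0$, then $\Phi$ is surjective (Theorem \ref{fft}). Hence $F$ is a quotient functor, and it takes simple $\cD$-modules to simple modules or zero. This can fail for $t=0$.
\item If $t\neq 0$, then $\Ker\Phi$ is generated by polarized Cayley--Hamilton identities (Theorem \ref{sft}). The image of $F$ consists of the modules on which these identities hold.
\item Every $\HH$-module lies in the image of $F$ if and only if $1/t$ is a positive integer and $\min(p,q)-n/t\in|p-q|\,\Z_{\ge0}$. On monodromic $\cD$-modules, $F$ is an equivalence onto $\HH$-modules if and only if $p=q$, $n$ divides $p$, and neither $k_3/t$ nor $(2k_2+k_3)/t$ is an odd integer (Theorem \ref{image}).
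\item The construction makes sense for complex $p,q$, in Deligne's category. There $\Phi$ is an isomorphism if and only if $t\ne0$ (Theorem \ref{cx}). So every module over every dDAHA of type $BC_n$ with $tk_1\ne0$ comes from a twisted $\cD$-module on $G/K$ in complex rank.
\end{enumerate}
By (3), the passage to complex rank cannot be avoided in (4). We also show that the dAHA functor of \cite{EFM} takes all simple modules to simple modules or zero, and that for $p=q=n$ it yields every simple module.

We do not describe the image for $t=0$. The generators in (2) form an infinite family, and we do not single out a finite subfamily.

Two ideas in the proofs are borrowed. Producing invariants by repeated brackets with a Laplacian goes back to \cite{Wa} and \cite{LS}. The passage from antisymmetrizers to trace identities is that of Procesi \cite{Pr} and Razmyslov \cite{Ra}. For representation theory in complex rank see \cite{De}, \cite{Et2}, and for Hamiltonian reduction in that setting see \cite{Ka}.

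Section 2 fixes notation, and Section 3 constructs $\Phi$ in a way that works in any rank. Surjectivity is proved in Section 4. Section 5 treats integer $p,q$ by means of $K$-orbits. Section 6 deals with complex rank and with the kernel of $\Phi$.

\section{Definitions and notations}

\subsection{The type $BC_n$ dDAHA}

Fix $n\ge1$. Let $W_r=\mathfrak S_r\ltimes(\Z/2\Z)^r$, with transpositions $S_{ij}$ and sign changes $\gamma_i$, and put $W=W_n$.

\begin{definition}
The algebra $\HH=\HH(t,k_1,k_2,k_3)$ is generated by the Coxeter generators $s_0,\dots,s_n$ of the affine Weyl group of type $\widetilde C_n$ and by commuting elements $y_1,\dots,y_n$. The remaining relations are $[s_i,y_j]=0$ for $j\ne i,i+1$, and
\begin{gather*}
s_iy_i-y_{i+1}s_i=k_1\quad(0<i<n),\\
s_ny_n+y_ns_n=k_2+k_3,\qquad s_0y_1+y_1s_0=ts_0-k_2 .
\end{gather*}
\end{definition}

This is the algebra of \cite[Section 3]{EFM}, with $s_i=S_{i,i+1}$, $s_n=\gamma_n$ and $s_0=X_1\gamma_1$. Here the lattice elements $X_1,\dots,X_n$ are the coordinates on the torus $T=(\C^\times)^n$. The dAHA $\mathcal H=\mathcal H(k_1,k_2+k_3)$ is the subalgebra generated by $W$ and the $y_i$.

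We use the following known facts; see \cite{Ch} and \cite[Section 2]{Et1}.
\begin{enumerate}
\item[(H1)] $\HH=\C[T]\otimes\C W\otimes\C[y_1,\dots,y_n]$ as a vector space, and likewise over any ring of parameters. If $t=0$, then $\HH$ is finite over its center.
\item[(H2)] Let $\delta\in\C[T]^W$ define the union of the reflection hypersurfaces, and let $T^{\rm reg}$ be its complement. If $t\ne0$, then $\HH[\delta^{-1}]\cong W\ltimes\cD(T^{\rm reg})$, which is simple. So every nonzero ideal of $\HH$ contains a power of $\delta$.
\item[(H3)] Let $t\ne0$ and $z\in T$, with stabilizer $W_z$. The simple $\HH$-modules on which $\C[T]^W$ acts with generalized eigenvalue $z$ are in bijection with the irreducible representations of $W_z$.
\end{enumerate}
The last fact holds because the completion of $\HH$ at $z$ is a matrix algebra over a completed rational Cherednik algebra of $W_z$ (\cite{BE}, \cite{Et1}), whose category $\cO$ has simple objects labeled in this way \cite{GGOR}.

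\subsection{The functor $F$}

Let $p,q$ be positive integers, $V=\C^N=V_+\oplus V_-$ with $\dim V_+=p$, and $J=\pm1$ on $V_\pm$. Let $\g,\kk$ be the Lie algebras of $G,K$. Define characters of $\kk$ by
$$
\chi(\xi)=\tfrac12\tr\bigl(\xi(q-p+NJ)\bigr),\qquad \vartheta=\mu\chi+\tfrac nN\tr .
$$
The map $A\mapsto\sigma=AJA^{-1}$ identifies $Z=G/K$ with the affine variety of involutions of trace $p-q$. Put $X=\sigma J$.

Let $\cD^\lambda(Z)$ be the algebra of differential operators on $Z$ twisted by $\lambda\chi$. An element $\xi\in\g$ acts on a $\cD^\lambda(Z)$-module $M$ by $-L_\xi$, where $L_\xi f(A)=\frac{d}{du}|_{u=0}f(e^{u\xi}A)$. The identity matrix acts by zero, so the functor of \cite{EFM} is
$$
F(M)=\{v\in M\otimes V^{\otimes n}:\ \xi v=\vartheta(\xi)v\ \text{ for all }\xi\in\kk\}.
$$
We call $M$ \emph{monodromic} if the action $\xi\mapsto-L_\xi-\vartheta(\xi)$ of $\kk$ integrates to a rational action of $K$. Let $\cC$ be the category of such modules. On $\cC$ we have $F(M)=(M\otimes V^{\otimes n})^K$. For any $M$, the space $F(M)$ depends only on the largest monodromic submodule of $M$.

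\subsection{Complex rank and matrix notation}

We work in one of two symmetric monoidal Grothendieck categories $\cK$.

In \emph{classical rank}, $p,q$ are as above, $\cK$ is the category of rational $K$-modules, and the ground ring is $R=\C$.

In \emph{complex rank}, $R$ is a commutative $\C$-algebra with elements $p,q,\lambda,\mu$ such that $N=p+q$ is invertible. Deligne's category ${\rm Rep}(GL_p\times GL_q)$ is freely generated, as an $R$-linear symmetric monoidal category, by dualizable objects $V_+,V_-$ of dimensions $p,q$ \cite[Section 10]{De}. We take for $\cK$ the category of $R$-linear presheaves on it, with the induced tensor product. Unless stated otherwise, $R=\C$.

In both cases we have $V=V_+\oplus V_-$ and $J$, and the functors $\Hom(\one,-\otimes V^{\otimes r}\otimes V^{*\otimes s})$ are exact and commute with direct sums. The group $W_r$ acts on $V^{\otimes r}$, with $\gamma_i$ acting by $J_i$. In complex rank the algebra of endomorphisms of $V^{\otimes r}$ in $\cK$ is $RW_r$. In classical rank, by Schur--Weyl duality, it is the quotient of $\C W_r$ by the ideal generated by the antisymmetrizers of $V_+^{\otimes(p+1)}$ and $V_-^{\otimes(q+1)}$.

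For an algebra $\cD$ in $\cK$ put $\cD_r=\Hom(\one,\cD\otimes V^{\otimes r}\otimes V^{*\otimes r})$. This is the algebra of invariant operators on $V^{\otimes r}$ with entries in $\cD$. If $B\in\cD_1$, then $B_i\in\cD_r$ means $B$ placed in the $i$-th factor, and $\tr_i$ is the partial trace over that factor. We have $\tr_j(S_{ij}B_j)=\tr_j(B_jS_{ij})=B_i$. The computations of Sections 3 and 4 use only these operations, so they apply in both settings.

\section{Construction of the homomorphism $\Phi$}

From now on $t,k_1,k_2,k_3$ are given by \eqref{par}.

\subsection{Twisted differential operators}

Let $\cD$ be the algebra in $\cK$ generated by the entries of two matrices $\sigma,Y\in\cD_1$, with relations
\begin{gather}
\sigma_1\sigma_2=\sigma_2\sigma_1,\qquad\sigma^2=1,\qquad\tr\sigma=p-q,\label{r1}\\
[\sigma_1,Y_2+S_{12}]=0,\qquad[Y_1,Y_2+S_{12}]=0,\label{r2}\\
\sigma Y+Y\sigma=-(N+\lambda(q-p))\sigma+k_2.\label{r3}
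\end{gather}

\begin{lemma}
In classical rank $\cD\cong\cD^\lambda(Z)$, with $Y_{ab}=-L_{E_{ba}}$.
\end{lemma}

\begin{proof}
The scheme $\sigma^2=1$ is smooth, so \eqref{r1} defines $\cO(Z)$. Then \eqref{r2} defines the smash product of $\cO(Z)$ and $U(\g)$. To obtain $\cD^\lambda(Z)$ one imposes that sections of the isotropy bundle act through the twisting character \cite{BB}. That is, for every matrix function $\xi$ commuting with $\sigma$,
$$
\sum_{a,b}\xi_{ab}L_{E_{ab}}=\tfrac\lambda2\tr\bigl(\xi(q-p+N\sigma)\bigr).
$$
Such functions are spanned over $\cO(Z)$ by $E_{ab}+\sigma E_{ab}\sigma$. So the relation reads $Y+{:}\sigma Y\sigma{:}=-\lambda(q-p+N\sigma)$, where the colons mean that functions are written on the left. By \eqref{r2}, $Y\sigma={:}Y\sigma{:}-N\sigma+p-q$. Multiplying the relation by $\sigma$ on the left gives \eqref{r3}.
\end{proof}

The space $\cD_r$ is spanned by the elements
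\begin{equation}\label{diag}
\tr_{r+1,\dots,r+l}\bigl(w\,B^{(1)}_{r+1}\cdots B^{(l)}_{r+l}\bigr),\qquad w\in W_{r+l},\quad B^{(i)}\in\{\sigma,Y\}.
\end{equation}
We call them \emph{diagrams}. Following the cycles of $w$, a diagram consists of $r$ open strands and some closed loops, each carrying a word in $J,\sigma,Y$. In addition the letters $\sigma,Y$ are linearly ordered, which records the order of multiplication in $\cD$. The \emph{degree} of a diagram is its number of letters $Y$. By \eqref{r1} and \eqref{r2}, a change of the ordering alters a diagram by diagrams of lower degree.

\subsection{Hamiltonian reduction}

Adjoin to $V^{\otimes n}$ an auxiliary factor numbered $0$, and put
$$
\widehat Y=Y_0+\sum_{i=1}^nS_{0i},\qquad
\mathbf m=J_0\widehat Y+\widehat YJ_0-\Bigl(\mu(q-p)+\frac{2n}N\Bigr)J_0-\mu N .
$$
In classical rank, the nonzero entries of $J_0\mathbf m/2$ in the factor $0$ are the operators $\xi-\vartheta(\xi)$ on $M\otimes V^{\otimes n}$, where $\xi$ runs over the matrix units in $\kk$. Define
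$$
\cJ=\{\tr_0(u\,\mathbf m):u\in\cD_{n+1}\},\qquad\cA=\cD_n/\cJ .
$$
The left ideal $\cJ$ is two-sided. Indeed, for any number of factors, $J_0\widehat Y+\widehat YJ_0$ commutes with $\sigma_i,Y_i,J_i,S_{ij}$ for $i,j\ne0$, by \eqref{r2}. Taking partial traces, we see that $\mathbf m$ commutes with all of $\cD_n$.

Every object of $\cK$ carries a canonical action of $\kk=V_+\otimes V_+^*\oplus V_-\otimes V_-^*$. In either setting, let $\cC$ be the category of $\cD$-modules in $\cK$ on which the action of $\kk$ through $Y$ equals the canonical action plus $\vartheta$. Put $F(M)=\Hom(\one,M\otimes V^{\otimes n})$. In classical rank these are the category and the functor of Section 2.

The exact functor $F$ is represented by the largest quotient $\cP$ of $\cD\otimes V^{*\otimes n}$ that lies in $\cC$. By the definition of $\mathbf m$ we have $\End(\cP)^{\rm op}=F(\cP)=\cA$. Since $\cP$ is compact and projective, $F$ induces an equivalence
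\begin{equation}\label{quot}
\cC/\Ker F\ \cong\ \cA\text{-mod},
\end{equation}
where $\Ker F$ is the Serre subcategory of objects killed by $F$. In particular $F(\cP\otimes_\cA L)\cong L$ for every $\cA$-module $L$.

\subsection{The homomorphism}

The next proposition is the main theorem of \cite{EFM}, restated for both settings. Its proof uses the commuting elements of \cite{AS} and the Coxeter generators, in the spirit of \cite{JM}. Put
$$
\eta_i=Y_i+\sum_{1\le j<i}S_{ji},\qquad c=\frac{N-\mu(q-p)}2-\frac nN .
$$

\begin{proposition}\label{hom}
There is a homomorphism $\Phi:\HH\to\cA$ with
$$
s_0\mapsto\sigma_1,\qquad s_i\mapsto S_{i,i+1}\ \ (0<i<n),\qquad s_n\mapsto J_n,\qquad y_i\mapsto-\eta_i-c .
$$
It sends $X_i$ to $\sigma_iJ_i$. In classical rank it gives the action of \cite{EFM} on $F(M)$.
\end{proposition}

\begin{proof}
The Coxeter relations follow from \eqref{r1}. By \eqref{r2}, $\eta_i$ commutes with $\sigma_j$, $Y_j$ and $S_{jk}$ for $j,k<i$. So the $\eta_i$ commute with each other, and $[s_i,y_j]\mapsto0$ for $j\ne i,i+1$. We also have $S_{i,i+1}\eta_i-\eta_{i+1}S_{i,i+1}=-1$.

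The relation for $s_0$ is \eqref{r3}, because $N+\lambda(q-p)-2c=t$. Finally,
$$
\tr_0(S_{0n}\mathbf m)=J_n\eta_n+\eta_nJ_n+2cJ_n+p-q-\mu N
$$
lies in $\cJ$. As $p-q-\mu N=k_2+k_3$, this is the relation for $s_n$.

The element $\tilde y_1$ of \cite{EFM} equals $\frac12(y_1-\gamma_1y_1\gamma_1)$. It goes to $-\frac12(Y_1-J_1Y_1J_1)$, which is the operator used there. The images of $W$ and $X_1$ also agree with \cite{EFM}, and these elements generate $\HH$.
\end{proof}

\section{Surjectivity of $\Phi$}

\subsection{The main theorem}

\begin{theorem}\label{fft}
Suppose that $t$ is invertible in $R$. Then $\Phi:\HH\to\cA$ is surjective, both in classical and in complex rank.
\end{theorem}

Together with \eqref{quot}, this gives the following.

\begin{corollary}\label{simple}
Let $t\ne0$. Then $F$ induces an equivalence between $\cC/\Ker F$ and the category of $\HH/\Ker\Phi$-modules. In particular, $F$ is a bijection from the simple objects of $\cC$ that it does not kill to the simple $\HH/\Ker\Phi$-modules.
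\end{corollary}

In classical rank, a simple $\cD^\lambda(Z)$-module $M$ with $F(M)\neq0$ is automatically monodromic. So $F$ takes every simple $\cD^\lambda(Z)$-module to a simple module or zero.

\subsection{Proof of Theorem \ref{fft}}

We have to express the closed loops of a diagram through the open strands. We do this first in degree $0$, and then raise the degree by taking commutators.

\subsubsection{Loops of degree zero}

In classical rank the following identity is \cite[Theorem 6.1]{EFM}. It holds for all $t$.

\begin{lemma}\label{trace}
Let $g$ be a Laurent polynomial with $g(X)=g(X^{-1})$. Then in $\cA$
$$
t\bigl(\tr g(X)-Ng(1)\bigr)=2\sum_{i=1}^n\bigl(g(X_i)-g(1)\bigr).
$$
\end{lemma}

\begin{proof}
Write $g$ for the matrix $g(X)$, which commutes with $J$ and $\sigma$. In the dihedral group $\langle J,\sigma\rangle$ each $X^aJ$ is conjugate to $J$ or to $\sigma$. Since the entries of $\sigma$ commute, $\tr(gJ)=\tr(g\sigma)=(p-q)g(1)$. The relation $\tr_0(g_0J_0\mathbf m)=0$ in $\cA$ therefore reads
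\begin{equation}\label{a1}
2\tr(gY)+2\sum_ig(X_i)=\Bigl(\mu(q-p)+\frac{2n}N\Bigr)\tr g+\mu N(p-q)g(1).
\end{equation}

Let $B$ be a polynomial in $J$ and $\sigma$. We have $\tr(BY\sigma)=\tr_{1,2}(B_1Y_1\sigma_2S_{12})$, and $Y_1\sigma_2=\sigma_2Y_1+[\sigma_2,S_{12}]$. Hence
$$
\tr(BY\sigma)=\tr(\sigma BY)+(p-q)\tr B-N\tr(B\sigma).
$$
Multiply \eqref{r3} on the left by $B=g\sigma$, take the trace, and use this formula. The result is
\begin{equation}\label{a2}
2\tr(gY)=-\lambda(q-p)\tr g-\lambda N(p-q)g(1).
\end{equation}
Now subtract \eqref{a2} from \eqref{a1}, and note that $(\lambda+\mu)N(p-q)=2n-tN$.
\end{proof}

\subsubsection{Symbols}

Filter $\cA$ by the degree of diagrams. In $\gr\cA$ the ordering of the letters does not matter. Moreover, inside any word we may use the rules
\begin{equation}\label{anti}
\sigma Y=-Y\sigma,\qquad JY=-YJ .
\end{equation}
The first comes from \eqref{r3}. For the second, a diagram containing $JY+YJ$ is, up to reordering, of the form $\tr_0(u(J_0Y_0+Y_0J_0))$. This differs from $\tr_0(u\,\mathbf m)\in\cJ$ by terms of lower degree.

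So in $\gr\cA$ the letters $X$ and $Y$ commute, and each word reduces to $\pm X^aY^b$ or $\pm X^aY^bJ$. Call $f\in\C[X^{\pm1},Y]$ \emph{even} if $f(X,Y)=f(X^{-1},-Y)$.

\begin{lemma}\label{span}
The $R$-module $\gr\cA$ is spanned by products of the elements of $W$, the elements $X_i^{\pm1}$ and $Y_i$, and the traces $\tr f$ with $f$ even and homogeneous in $Y$.
\end{lemma}

\begin{proof}
Only the loops need discussion. We know that $\tr(X^aJ)=p-q$. If $b>0$, then moving one $Y$ around the loop changes the sign of $\tr(X^aY^bJ)$, so this trace vanishes. Conjugation by $J$ gives $\tr f(X,Y)=\tr f(X^{-1},-Y)$, so only the even part of $f$ contributes.
\end{proof}

\subsubsection{Loops of positive degree}

For even $f$, homogeneous of degree $b$ in $Y$, put
$$
\rho(f)=t\tr f-2\sum_{i=1}^nf(X_i,Y_i)\ \in\ \gr_b\cA .
$$

\begin{lemma}\label{rho}
If $b>0$, then $\rho(f)=0$.
\end{lemma}

\begin{proof}
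Let $\Delta=\tr Y^2$ and $\tau=\tr X$. These elements of $\cD_0$ commute with $J_i$, $S_{ij}$ and partial traces. The inner derivations $-\frac14\ad\Delta$ and $\ad\tau$ induce operators $\partial_+$ and $\partial_-$ on $\gr\cA$, of degrees $1$ and $-1$. They act on a diagram letter by letter.

By \eqref{r2}, $[Y_2,B_1]=[B_1,S_{12}]$ for $B=\sigma,Y$. Thus $[\Delta,B]=2(BY-YB)$ up to terms of lower degree. In view of \eqref{anti}, $\partial_+Y=0$ and $\partial_+X^{\pm1}=\pm YX^{\pm1}$. Also $[\tau,\sigma]=0$ and
$$
[\tau,Y_1]=-\tr_2\bigl([\sigma_2,S_{12}]J_2\bigr)=X_1-X_1^{-1}.
$$
Therefore
$$
\partial_+\rho(f)=\rho\Bigl(YX\frac{\partial f}{\partial X}\Bigr),\qquad
\partial_-\rho(f)=\rho\Bigl((X-X^{-1})\frac{\partial f}{\partial Y}\Bigr).
$$

By Lemma \ref{trace}, $\rho(X^a+X^{-a})$ is a scalar. Applying $\partial_+^b$ gives
\begin{equation}\label{ane0}
\rho\bigl((X^a+(-1)^bX^{-a})Y^b\bigr)=0\qquad(a\ne0,\ b>0).
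\end{equation}
It remains to treat $f=Y^b$ with $b>0$ even. By \eqref{ane0}, $\rho((X-X^{-1})Y^{b+1})=0$. Applying $\partial_-$ gives $\rho((X^2+X^{-2}-2)Y^b)=0$. Using \eqref{ane0} once more, we get $\rho(Y^b)=0$.
\end{proof}

\subsubsection{Conclusion}

Since $t$ is invertible, Lemmas \ref{trace} and \ref{rho} remove the traces from the list in Lemma \ref{span}. So $\gr\cA$ is generated by $W$, the $X_i^{\pm1}$ and the $Y_i$. These are the symbols of the images of $W$, $X_i^{\pm1}$ and $-y_i$. Induction on the degree proves Theorem \ref{fft}.\qed

\subsection{The affine case}

For a $\g$-module $M$, let $F_{n,p,\mu}(M)$ be the space of vectors in $M\otimes V^{\otimes n}$ on which $\kk\cap\mathfrak{sl}_N$ acts by $\mu\chi$. By \cite[Section 4]{EFM}, it is a module over $\mathcal H(1,p-q-\mu N)$, on which the generators $\tilde y_i$ act by $-\frac12(Y_i-J_iY_iJ_i)$.

\begin{proposition}\label{aff}
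If $M$ is a simple $\g$-module, then $F_{n,p,\mu}(M)$ is a simple $\mathcal H$-module or zero.
\end{proposition}

\begin{proof}
The center of $U(\g)$ acts on $M$ by scalars. So $\kk$ acts on $F_{n,p,\mu}(M)$ by a character. Let $v\ne0$ and $v'$ be vectors in this space. As $M\otimes V^{\otimes n}$ is simple over $U(\g)\otimes\End V^{\otimes n}$, we have $v'=uv$ for some $u$ in this algebra. We may replace $u$ by its $K$-invariant component.

The invariant elements are spanned by diagrams without the letter $\sigma$. Modulo operators of lower degree, the rule $JY=-YJ$ holds for their action on $F_{n,p,\mu}(M)$, as above. By the proof of Lemma \ref{span}, the invariants therefore act through the algebra generated by $W$, the $\tilde y_i$ and the traces $\tr Y^b$. These traces are central in $U(\g)$. Hence $v'\in\mathcal Hv$.
\end{proof}

\section{The image of $F$ in classical rank}

\subsection{The main theorem}

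In this section $p,q$ are positive integers.

\begin{theorem}\label{image}
\begin{enumerate}
\item[(i)] The following conditions are equivalent:
\begin{enumerate}
\item[(a)] every $\HH$-module is isomorphic to some $F(M)$;
\item[(b)] $\Phi$ is an isomorphism;
\item[(c)] $t=1/d$ and $\min(p,q)=dn+r|p-q|$ for some integers $d\ge1$, $r\ge0$.
\end{enumerate}
\item[(ii)] The functor $F:\cC\to\HH\text{\rm-mod}$ is an equivalence if and only if $p=q$, $n$ divides $p$, and neither $k_3/t$ nor $(2k_2+k_3)/t$ is an odd integer.
\item[(iii)] Suppose that $t\notin\mathbb Q$. Then $F\ne0$ if and only if $p\neq q$ and $p-q$ divides both $p$ and $n$.
\end{enumerate}
\end{theorem}

\subsection{Orbits}

A point $x\in Z$ makes $V$ a module over the infinite dihedral group $\Gamma=\langle J,\sigma\rangle$. The $K$-orbits are the isomorphism classes of $N$-dimensional $\Gamma$-modules with $\tr J=\tr\sigma=p-q$. The stabilizer $K_x={\rm Aut}_\Gamma(V)$ is connected, with Lie algebra $\kk_x=\End_\Gamma(V)$.

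We call the finite dimensional indecomposable $\Gamma$-modules \emph{blocks}. They are
\begin{align*}
U_j(z)&=\C[X^{\pm1}]/\bigl((X-z)(X-z^{-1})\bigr)^j,& Jf(X)&=f(X^{-1}),& z&\ne\pm1,\\
U_j^\epsilon(z)&=\C[X^{\pm1}]/(X-z)^j,& Jf(X)&=\epsilon f(X^{-1}),& z,\epsilon&\in\{\pm1\},
\end{align*}
where $j\geq1$ and $U_j(z)=U_j(z^{-1})$. On a block of even dimension, $J$ and $\sigma$ have trace $0$. On $U_j^\epsilon(z)$ with $j$ odd, they have traces $\epsilon$ and $z\epsilon$.

The algebra $\cO(Z)^K$ is generated by the traces $\tr X^a$. By a \emph{fiber} we mean a fiber of $Z\to{\rm Spec}\,\cO(Z)^K$. It is specified by the polynomial $\det(1-uX)$ and consists of finitely many orbits.

For $\xi\in\kk_x$ put
$$
\ell_x(\xi)=\vartheta(\xi)+\tfrac\lambda2\tr\bigl(\xi(q-p+N\sigma)\bigr)
=\tfrac t2\tr\xi+\tfrac N2\bigl(\mu\tr(\xi J)+\lambda\tr(\xi\sigma)\bigr).
$$
This is a trace on the algebra $\End_\Gamma(V)$, and it vanishes on the radical. So it is determined by its values on the projectors onto the blocks $U$ of $V$. We call these values the \emph{weights} $w(U)$. Explicitly,
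\begin{equation}\label{wt}
w(U)=\tfrac t2\dim U\ \ (\dim U\text{ even}),\qquad
w(U_j^\epsilon(z))=\tfrac{tj}2+\tfrac{\epsilon N}2(\mu+z\lambda)\ \ (j\text{ odd}).
\end{equation}
The weights of the blocks of $V$ add up to $\ell_x(1)=n$. Call the orbit of $x$ \emph{integral} if they are all integers. Equivalently, $\ell_x$ integrates to a character of $K_x$.

\begin{lemma}\label{orb}
\begin{enumerate}
\item[(i)] The simple objects of $\cC$ supported on a given fiber are in bijection with the integral orbits in it.
\item[(ii)] Suppose that $\kk_x$ is unimodular and acts on some nonzero vector of $V^{\otimes n}$ by $\ell_x$. Then there are $M\in\cC$ and $0\ne v\in F(M)$ such that $fv=f(x)v$ for all $f\in\cO(Z)^K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O=Kx$, and let $\nu$ be the normal space to $O$ at $x$. Consider monodromic modules on the complement of $\overline O\setminus O$ that are supported on $O$. By Kashiwara's theorem they correspond to equivariant twisted connections on $O$. The subsheaf killed by the ideal of $O$ is the connection tensored with the determinant of the normal bundle.

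Taking the fiber of this subsheaf at $x$ identifies such modules with the rational $K_x$-modules on which each $\xi\in\kk_x$ acts by the scalar
$$
-\ell_x(\xi)+\tr(\xi|_\nu).
$$
Indeed, $-L_\xi$ acts at $x$ by the twisting term $-\frac\lambda2\tr(\xi(q-p+N\sigma))$ plus the normal term, and the action of $K$ is obtained by subtracting $\vartheta$. Since $K_x$ is connected, there is exactly one simple module of this kind if $O$ is integral, and none otherwise. The simple objects supported on a finite union of orbits are the minimal extensions of these. This proves (i).

In (ii), the orbit is integral. The element $\xi$ has trace zero on $\kk$, on $\kk_x$ and on $T_xZ$, so $\tr(\xi|_\nu)=0$. Let $M$ be the module of sections of the simple module just described. The vectors of $F(M)$ killed by the ideal of $O$ form the space $(\C_{-\ell_x}\otimes V^{\otimes n})^{K_x}$, which is nonzero by assumption.
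\end{proof}

\begin{lemma}\label{fib}
If $F\ne0$, then some orbit is integral. If $F$ kills a nonzero object of $\cC$, then it kills a simple object supported on a fiber.
\end{lemma}

\begin{proof}
For a finite dimensional $K$-module $E$, let $\cP_E\in\cC$ represent $\Hom_K(E,-)$. The algebra $\cO(Z)^K$ acts on this functor, and so acts on $\cP_E$ by endomorphisms. On the generating subspace $E$ this action agrees with multiplication by functions.

For the first statement take $Q=\cP$. For the second, let $E$ be a $K$-type of an object killed by $F$, and let $Q$ be the quotient of $\cP_E$ by the sum of the images of all maps $\cP\to\cP_E$. Then $Q$ maps nontrivially to that object, and $F(Q)=0$ because $\cP$ is projective.

In both cases $Q$ is a nonzero finitely generated module over $\cD\otimes\cO(Z)^K$. Take a simple quotient. By Dixmier's version of Schur's lemma, the second tensor factor acts on it by scalars. So it is a simple object of $\cC$, generated by eigenvectors of the functions in $\cO(Z)^K$. It is therefore supported on a fiber. Both statements follow, the first by Lemma \ref{orb}(i).
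\end{proof}

\subsection{Proof of Theorem \ref{image}}

Put $m=|p-q|$, and let $\epsilon$ be the sign of $p-q$ when $m>0$. Note that $\tr X^a=\tr X^{-a}$. For $t\neq0$, Lemma \ref{trace} thus gives the following identity in $\cA[[u]]$:
\begin{equation}\label{det}
\det(1-uX)=(1-u)^{N-2n/t}\prod_{i=1}^n\bigl((1-uX_i)(1-uX_i^{-1})\bigr)^{1/t}.
\end{equation}

\subsubsection{Proof of (i)}

If (a) holds, then $\Phi$ is injective, as one sees by taking the regular module. If $\Phi$ is injective, then $t\ne0$ by Lemma \ref{trace}, so (b) holds by Theorem \ref{fft}. By \eqref{quot}, (b) implies (a).

Assume (c). Choose $z\in T^{\rm reg}$, and let $x$ be a point with
\begin{equation}\label{pt}
V=U_d(z_1)\oplus\dots\oplus U_d(z_n)\oplus U^\epsilon_{2r+1}(1)^{\oplus m}.
\end{equation}
The dimension and the traces are as required. With $s=X+X^{-1}$ we have
$$
\kk_x=\bigoplus_{i=1}^n\C[s]/(s-z_i-z_i^{-1})^d\ \oplus\ \mathfrak{gl}_m\bigl(\C[s]/(s-2)^{r+1}\bigr),
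$$
which is unimodular. Each $U_d(z_i)$ has weight $td=1$. Since the total weight is $n$, the remaining blocks have weight $0$. So if $v_i\in U_d(z_i)$ is an eigenvector of $X$, then $\kk_x$ acts on $v_1\otimes\dots\otimes v_n$ by $\ell_x$.

Let $v\in F(M)$ be as in Lemma \ref{orb}(ii). By Lemma \ref{trace}, $\sum_ig(X_i)v=\sum_ig(z_i)v$ for all symmetric $g$. These sums generate $\C[T]^W$, so $\delta v=\delta(z)v\ne0$. Thus no power of $\delta$ lies in $\Ker\Phi$. By (H2), $\Phi$ is injective.

Conversely, assume (b). The two involutions $J$ and $\sigma$ agree on a subspace of dimension at least $m$. So $\det(1-uX)/(1-u)^m$ is a polynomial in $u$, of degree $2\min(p,q)$. Since $\Phi$ is injective on $\C[T]$, the right side of \eqref{det}, divided by $(1-u)^m$, is a polynomial for all numerical values of the $X_i$. Hence $d=1/t$ is a positive integer and $dn\le\min(p,q)$. If $m=0$, then $t=n/p$ by \eqref{par}, and (c) holds.

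If $m>0$, put $r=(\min(p,q)-dn)/m\ge0$. By \eqref{par}, $N(\lambda+\mu)=-\epsilon(2r+1)/d$. By Lemma \ref{fib} there is an integral orbit. Since $\tr J+\tr\sigma\ne0$, it has a block $U^\pm_j(1)$ with $j$ odd. The weight of this block is $(j\mp\epsilon(2r+1))/2d$. It is an integer, so $r\in\Z$. This proves (c).

\subsubsection{Proof of (ii)}

By (i), either side of (ii) implies (c), so we assume (c). By Corollary \ref{simple} and Lemma \ref{fib}, $F$ is an equivalence if and only if it kills no simple object supported on a fiber.

For $z\in T$, let $Z_z$ be the fiber given by substituting $X_i=z_i$ in \eqref{det}. By Lemma \ref{trace}, a simple object $M$ with $F(M)\neq0$ is supported on $Z_z$ exactly when $\C[T]^W$ has generalized eigenvalue $z$ on $F(M)$. Now apply Corollary \ref{simple}, (H3) and Lemma \ref{orb}(i). They show that $F$ kills no simple object supported on $Z_z$ if and only if
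\begin{equation}\label{count}
\#\{\text{integral orbits in }Z_z\}=\#\,{\rm Irr}\,W_z .
\end{equation}

Let $p=q$. Then $2k_2+k_3=-N(\mu+\lambda)$ and $k_3=-N(\mu-\lambda)$. Suppose that neither of the numbers $dN(\mu\pm\lambda)$ is an odd integer. By \eqref{wt}, the blocks of integer weight are precisely those of dimension divisible by $2d$. So every integral orbit lies in some $Z_z$.

Let $n_\zeta$ be the number of coordinates of $z$ equal to $\zeta$ or $\zeta^{-1}$. An integral orbit in $Z_z$ is given by a partition of $n_\zeta$ for each pair $\{\zeta,\zeta^{-1}\}$ with $\zeta\ne\pm1$, and by a pair of partitions of total size $n_\zeta$ for $\zeta=\pm1$. The same data label the irreducible representations of $W_z=W_{n_1}\times W_{n_{-1}}\times\prod_\zeta\mathfrak S_{n_\zeta}$. So \eqref{count} holds for all $z$, and $F$ is an equivalence.

In the remaining cases we take $z=(\zeta,z_2,\dots,z_n)$ with $\zeta=\pm1$ and generic $z_2,\dots,z_n$. Then $W_z$ has order $2$. Replacing $U_d(z_1)$ in \eqref{pt} by $U^+_{2d}(\zeta)$ or $U^-_{2d}(\zeta)$ gives two integral orbits in $Z_z$. It suffices to find a third.

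If $p\ne q$, take $\zeta=1$ and replace $U_d(z_1)\oplus U^\epsilon_{2r+1}(1)$ by $U^\epsilon_{2r+1+2d}(1)$, which has weight $1$. If $p=q$ and $dN(\mu+\zeta\lambda)$ is odd, choose an odd $j$ with $0<j<2d$ and $j+dN(\mu+\zeta\lambda)\in2d\Z$. Then replace $U_d(z_1)$ by $U^+_j(\zeta)\oplus U^-_{2d-j}(\zeta)$. In both cases \eqref{count} fails.

\subsubsection{Proof of (iii)}

Suppose that $F\ne0$, and take an integral orbit. As $t\notin\mathbb Q$, formula \eqref{wt} shows that there are no blocks of even dimension. It also shows that for each $z=\pm1$ at most one $U_j^{\epsilon'}(z)$ has integer weight. Indeed, for two different ones the sum or the difference of the weights is a nonzero integer multiple of $t$.

The condition $\tr J=\tr\sigma$ now excludes $z=-1$. Thus $m>0$ and $V=U_j^\epsilon(1)^{\oplus m}$ with $j$ odd. So $N=mj$ and $n=m\,w(U_j^\epsilon(1))$. This means that $m$ divides $p$ and $n$.

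Conversely, if $m>0$ divides $p$ and $n$, take this $V$, with $j=N/m$. Then $\kk_x$ is unimodular, and its radical kills the socle of $V$. Let $e_1,\dots,e_m$ be a basis of the socle. The algebra $\kk_x$ acts by $\ell_x$ on $(e_1\wedge\dots\wedge e_m)^{\otimes n/m}$. So $F\neq0$ by Lemma \ref{orb}(ii).\qed

\subsection{Two complements}

\begin{corollary}
Let $p=q=n$ and $\kappa\in\C$, and put $\mu=-\kappa/2n$. Every simple $\mathcal H(1,\kappa)$-module is isomorphic to $F_{n,p,\mu}(M)$ for a simple $\kk$-locally finite $\g$-module $M$.
\end{corollary}

\begin{proof}
Take $\lambda=0$, so that $t=1$ and Theorem \ref{image}(i) applies. A simple $\mathcal H$-module $L$ embeds in $\HH\otimes_{\mathcal H}L\cong F(M')$ for some $M'\in\cC$. Choose $0\neq v\in L$. Let $M$ be a simple quotient of the $\g$-submodule of $M'$ generated by the components of $v$. Then $L=\mathcal Hv$ maps nontrivially to $F_{n,p,\mu}(M)$, which is simple by Proposition \ref{aff}.
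\end{proof}

\begin{remark}
The hypothesis $t\ne0$ cannot be dropped from Theorem \ref{fft} or Corollary \ref{simple}. Let $p=q+1$ and $t=0$. Take $V=U_1(z_1)\oplus\dots\oplus U_1(z_q)\oplus U_1^+(1)$ with generic $z_i$. This orbit is closed, and the weights are $0,\dots,0,n$. Lemma \ref{orb}(ii), applied to a vector in $U_1^+(1)^{\otimes n}$, gives a simple module $M$ with $F(M)\ne0$.

The conormal space at $x$ consists of the matrices anticommuting with $J$ and $\sigma$, and the symbol $\tr Y^2$ of $\Delta$ does not vanish on it. So $\Delta$ raises the order of any nonzero vector of $F(M)$, in the directions normal to the orbit, by exactly $2$. Hence $F(M)$ is infinite dimensional. By (H1) it is not a simple $\HH$-module.
\end{remark}

\section{The functor $F$ in complex rank}

\subsection{The main theorem}

In this section $\Phi^{\rm cx}:\HH\to\cA^{\rm cx}$ denotes the homomorphism in complex rank. For positive integers $p,q$ we keep the notation $\Phi:\HH\to\cA$ for classical rank.

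\begin{theorem}\label{cx}
Let $p,q,\lambda,\mu\in\C$ with $p+q\ne0$. Then $\Phi^{\rm cx}$ is an isomorphism if and only if $t\ne0$. In that case $F$ induces an equivalence $\cC/\Ker F\cong\HH\text{\rm-mod}$. In particular, every $\HH$-module has the form $F(M)$, and every simple one has this form for a unique simple $M$.
\end{theorem}

Given $t\ne0$, $k_2$ and $k_3$, formulas \eqref{par} are satisfied by
$$
p=q=\frac nt,\qquad\lambda=-\frac{tk_2}{2n},\qquad\mu=-\frac{t(k_2+k_3)}{2n}.
$$
After rescaling the parameters, the theorem therefore covers every dDAHA of type $BC_n$ with $tk_1\ne0$.

\subsection{Proof of Theorem \ref{cx}}

If $t=0$, then $\sum_i(X_i+X_i^{-1}-2)$ lies in the kernel, by Lemma \ref{trace}.

For the converse we work over the domain $R=\C[p,q,\lambda,\mu][N^{-1},t^{-1}]$. The algebra $\cA^{\rm cx}_R$ is the quotient of the free $R$-module on the diagrams \eqref{diag} by the span of all insertions of the relations \eqref{r1}--\eqref{r3} and of $\cJ$. So its formation commutes with specialization. For positive integers $p,q$, evaluation of diagrams maps the specialization $\cA^{\rm cx}$ onto $\cA$, compatibly with $\Phi^{\rm cx}$ and $\Phi$.

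By Theorem \ref{fft}, $\Phi^{\rm cx}_R:\HH_R\to\cA^{\rm cx}_R$ is surjective. Let $h$ be in its kernel. Consider the points of ${\rm Spec}\,R$ with
$$
p=dn+m(r+1),\qquad q=dn+mr,\qquad t=1/d,\qquad\lambda\in\C,
$$
where $d,m\ge1$ and $r\ge0$ are integers. At these points $\Phi$ is injective by Theorem \ref{image}(i), so $h$ specializes to zero.

These points are Zariski dense. Indeed, $p,q,t,\lambda$ are coordinates on the open set $p\ne q$, and $(d,m,r)\mapsto(p,q,t)$ is birational. Since $\HH_R$ is a free $R$-module by (H1), we get $h=0$.

Thus $\Phi^{\rm cx}_R$ is an isomorphism, and so is each of its specializations. The other statements follow from \eqref{quot}.\qed

\subsection{The kernel in classical rank}

We return to positive integers $p,q$ and assume $t\ne0$. By Theorem \ref{cx} we may identify $\HH$ with $\cA^{\rm cx}$, so every diagram with $n$ open strands defines an element of $\HH$. The proof of Theorem \ref{fft} is a procedure for writing this element in terms of $W$, $X_i$ and $y_i$.

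Let $\mathcal B$ be the set of matrices $(X^a+(-1)^bX^{-a})Y^b$ with $a,b\ge0$. Put $N_+=p$ and $N_-=q$. Let $0\le j\le n$ and $k\ge0$ satisfy $j+k=N_\pm+1$. With $I=\{1,\dots,j\}\cup\{n+1,\dots,n+k\}$, set
$$
e^\pm=\prod_{i\in I}\frac{1\pm J_i}2\sum_{w\in\mathfrak S(I)}{\rm sgn}(w)\,w .
$$
For $f^{(1)},\dots,f^{(k)}\in\mathcal B$ define
$$
C_j^\pm(f^{(1)},\dots,f^{(k)})=\tr_{n+1,\dots,n+k}\bigl(e^\pm f^{(1)}_{n+1}\cdots f^{(k)}_{n+k}\bigr)\ \in\HH .
$$
For $j=1$ and matrices with commuting entries, this is the polarized Cayley--Hamilton expression on $V_\pm$, as in \cite{Pr}, \cite{Ra}.

\begin{theorem}\label{sft}
Let $p,q$ be positive integers and $t\ne0$. The ideal $\Ker\Phi$ is generated by the elements $C_j^\pm(f^{(1)},\dots,f^{(k)})$. An $\HH$-module has the form $F(M)$ for a $\cD^\lambda(G/K)$-module $M$ if and only if these elements annihilate it.
\end{theorem}

\begin{proof}
We must find the kernel of $\cA^{\rm cx}\to\cA$. Before any relations are imposed, the spaces of diagrams are direct sums of the endomorphism algebras of the objects $V^{\otimes(n+l)}$. By Schur--Weyl duality, the map between these spaces is onto. Its kernel is spanned by the \emph{boxed} diagrams, namely those in which $w$ is replaced by $w'e^\pm w''$ for an antisymmetrizer $e^\pm$ on $N_\pm+1$ factors. The span of the relations in complex rank maps onto the span of the relations in classical rank, again by Schur--Weyl duality. Hence $\Ker\Phi$ is spanned by boxed diagrams. In particular it contains the $C_j^\pm$.

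We show by induction on the degree that each boxed diagram lies in the ideal generated by the $C^\pm_j$. Reordering the letters and applying \eqref{anti} do not touch the box. So these operations change a boxed diagram by boxed diagrams of lower degree, and we may use them freely.

Follow the strands that leave the box. Some number $j\le n$ of them end at outputs of the diagram, and the other $k=N_\pm+1-j$ return to the box. Then $j$ inputs of the box come from inputs of the diagram. The box absorbs permutations up to sign, so we may assume that each returning strand comes back to the position it left.

The words on the open strands, the permutations of their ends, and the loops that miss the box can be collected into a left and a right factor in $\cA^{\rm cx}=\HH$. What remains is an element $C_j^\pm$ with arbitrary words on its $k$ loops. Each such word stands between two projectors $(1\pm J)/2$. By \eqref{anti} it may therefore be replaced, up to sign, by a monomial $X^aY^b$. Conjugating by $J$, we may further replace this monomial by its even part, which is a multiple of an element of $\mathcal B$. This completes the induction.

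The second statement follows from Corollary \ref{simple}.
\end{proof}

\end{document}
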